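\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\g}[1]{\langle #1\rangle}

\title{A short proof of the contact sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the contact sphere theorem of Etnyre,
Komendarczyk and Massot, with the pinching constant $1/4$ of Ge and Huang.
Holomorphic curves are replaced by a single Reeb flow box, and the bifurcation
theory of characteristic foliations by a connectedness argument on an interval.
The proof applies to any contact structure orthogonal to a geodesic vector
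field, whether or not the metric is compatible with it.
\end{abstract}

\maketitle

\section{Introduction}

A contact 3--manifold is overtwisted if some embedded disk is tangent to the
contact planes at all of its boundary points, and is tight otherwise. Etnyre,
Komendarczyk and Massot \cite{EKM} discovered that curvature pinching, which
determines the topology of a manifold in the classical sphere theorem, can also
force tightness.

Some link between the metric $g$ and the contact structure $\xi$ is of course
needed. They are called \emph{compatible} if $\xi=\ker\alpha$, where
$\|\alpha\|=1$ and $*d\alpha=\theta'\alpha$ for a positive constant $\theta'$.
More generally, following \cite{Becker}, we say that $\xi$ is \emph{induced by a
geodesic vector field} if $\xi=R^\perp$ for a unit vector field $R$ whose orbits
are geodesics. We prove the following statement.

\begin{theorem}[Contact sphere theorem]\label{thm:main}
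Let $(M,g)$ be a closed Riemannian 3--manifold, and let $\xi$ be a contact
structure that is compatible with $g$ or, more generally, is induced by a
geodesic vector field. Suppose that for some constant $K_{max}$,
\[
0<\tfrac14K_{max}<\sec(g)\leq K_{max}.
\]
Then the universal cover of $(M,\xi)$ is contactomorphic to the standard contact
3--sphere.
\end{theorem}

For compatible metrics, and with $4/9$ in place of $1/4$, this is the main theorem
of \cite{EKM}. Ge and Huang \cite{GH} reached $1/4$ by exploiting the convexity of
the complement of a large ball, an idea that we also use. The case of geodesic
vector fields is mentioned as undecided in \cite{Becker}. It costs nothing extra
here.

Both earlier proofs have two substantial steps. The first shows that a convex
region is tight. It compares a Hessian with a Levi form in the symplectization,
and then runs Hofer's argument with holomorphic disks \cite{Hofer}. We observe
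instead that every Reeb orbit in the region enters it transversely through the
boundary. The region is therefore a flow box, and one can write down Darboux
coordinates on all of it. Given $p\in M$, let $\rr=d(p,\cdot)$, let $S_r$ be the
sphere $\{\rr=r\}$, and let $\inj_p$ be the injectivity radius at $p$.

\begin{theorem}\label{thm:outside}
Let $(M,g)$ be a closed simply connected 3--manifold with $\sec(g)\geq1$, and let
$\xi$ be a contact structure induced by a geodesic vector field. If
$\pi/2<\rho<\inj_p$, then $\{\rr>\rho\}$ has a contact embedding into
$(\R^3,\ker(dz+y\,dx))$.
\end{theorem}

The second step, proved in \cite[Section~5]{EKM} and quoted in \cite{GH}, locates
overtwisted disks on geodesic spheres. It analyzes possibly degenerate
singularities of their characteristic foliations, perturbs the family of
foliations to a generic one, and inducts on the births and deaths of closed leaves.
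We keep two ideas from that argument: each sphere has just two singularities, and
a closed leaf traps the flow on the nearby spheres to one side of it. The latter
goes back to Giroux's birth--death lemma \cite{Giroux00}. However, the
singularities turn out to be always nondegenerate, and the trapping can be used
with no perturbation or induction. The outcome is as follows.

\begin{theorem}\label{thm:shell}
Let $(M,g)$ be a complete 3--manifold, let $\xi$ be a contact structure induced by
a geodesic vector field, and let $0<a<b<\inj_p$. If the characteristic foliations
of $S_a$ and $S_b$ have no closed leaves, then there is a compactly supported
contact vector field $V$ on $M$ with $d\rr(V)>0$ on $\{a\leq\rr\leq b\}$.
\end{theorem}

Tightness follows quickly, since the flow of $V$ would carry an overtwisted disk
into the region of Theorem~\ref{thm:outside}. Beyond textbook material, we quote
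only the three classical theorems stated in Section~\ref{S:compatible}. Both earlier
proofs rely on these as well. No result of \cite{EKM} or \cite{GH} is assumed.

\medskip
\noindent\emph{Outline:} Section~\ref{S:compatible} sets up notation and lists the
quoted results. Theorems~\ref{thm:outside} and~\ref{thm:shell} are proved,
independently of each other, in Sections~\ref{S:convex} and~\ref{S:foliations}.
Section~\ref{S:CST} combines them and records two consequences.

\section{Compatible metrics and geodesic vector fields}\label{S:compatible}

In this section we recall the one consequence of compatibility that we need, and
state the classical results we will use. All manifolds are smooth and connected.

\subsection{Reeb orbits as geodesics}
If $R$ is a unit vector field and $\alpha=\g{R,\cdot}$, then
\[
d\alpha(R,v)=\g{\nabla_RR,v}-\g{\nabla_vR,R}=\g{\nabla_RR,v}.
\]
So, when $\alpha$ is a contact form, $R$ is geodesic exactly when it is the Reeb
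field of $\alpha$. For a compatible metric $d\alpha=\theta'\iota_R\mathrm{vol}_g$,
hence $\iota_Rd\alpha=0$ and $\xi$ is induced by a geodesic vector field.

From now on $R$ is a geodesic unit vector field, $\alpha=\g{R,\cdot}$ is a contact
form and $\xi=\ker\alpha$. The flow $\phi_t(x)=\exp_x(tR_x)$ of $R$ preserves
$\alpha$.

\subsection{Classical results}

\begin{theorem}[Berger 1960, Klingenberg 1961, \cite{Berger,Klingenberg}]
\label{thm:K}
A closed simply connected Riemannian 3--manifold with $0<K/4<\sec(g)\leq K$ has
injectivity radius at least $\pi/\sqrt K$. It is homeomorphic to $S^3$, and hence,
the dimension being three, diffeomorphic to $S^3$.
\end{theorem}

\begin{theorem}[Bennequin 1983, \cite{Bennequin}]\label{thm:B}
The contact structure $\ker(dz+y\,dx)$ on $\R^3$ is tight. In particular, the
characteristic foliation of an embedded sphere in $\R^3$ has no closed leaf.
\end{theorem}

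The second assertion follows from the first because such a leaf bounds a disk in
the sphere, and this disk can be turned about its boundary until it is tangent to
the contact planes there.

\begin{theorem}[Eliashberg 1992, \cite{Eliashberg}]\label{thm:E}
Every tight contact structure on $S^3$ is diffeomorphic to the standard one.
\end{theorem}

\section{Geodesic convexity and Darboux coordinates}\label{S:convex}

In this section we prove Theorem~\ref{thm:outside}. Building Darboux charts from
the Reeb flow is a classical device. It is used in \cite{EKM2} for small balls, and
Becker \cite{Becker} proves the related fact that a free and proper Reeb flow
implies tightness. Our point is that the boundary sphere supplies a cross section
for the whole region. We begin with a standard second variation computation.

\begin{lemma}\label{lem:max}
Let $M$ be complete with $\sec(g)\geq1$, and let $c$ be a unit speed geodesic with
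$\ell=\rr(c(0))>\pi/2$. If some minimizing geodesic from $p$ to $c(0)$ meets $c$
orthogonally, then $\rr\circ c$ has a strict local maximum at $0$. In no case does
$\rr\circ c$ have a local minimum at $0$.
\end{lemma}

\begin{proof}
Let $\sigma:[0,\ell]\to M$ be this minimizing geodesic, let $E$ be the parallel
field along $\sigma$ with $E(\ell)=\dot c(0)$, and set $f(t)=\sin(\pi t/2\ell)$.
The curve $t\mapsto\exp_{\sigma(t)}(sf(t)E(t))$ joins $p$ to $c(s)$, so its length
$L(s)$ is at least $\rr(c(s))$. We have $L(0)=\ell$, $L'(0)=0$ and
\[
L''(0)=\int_0^\ell\bigl(f'^2-\sec(\dot\sigma,E)f^2\bigr)\,dt
\leq\frac\ell2\Bigl(\frac{\pi^2}{4\ell^2}-1\Bigr)<0.
\]
This proves the first claim. The second follows, because at a local minimum the
first variation formula would force $\sigma$ to be orthogonal to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Set $U=\{\rr>\rho\}$ and $\Sigma=\{x\in S_\rho \mid d\rr(R_x)>0\}$.

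The backward Reeb orbit of any point of $U$ reaches $S_\rho$. Otherwise its limit
set would be a nonempty compact invariant subset of $\{\rr\geq\rho\}$, and the
orbit through a point minimizing $\rr$ on this set would contradict
Lemma~\ref{lem:max}. At the first point where it reaches $S_\rho$ we have
$d\rr(R)\geq0$. Equality is impossible, since by the lemma $\rr$ would then have a
strict local maximum there along the orbit. So this point lies in $\Sigma$.

It follows that $\Phi(x,t)=\phi_t(x)$ is a bijection from
\[
\Omega=\{(x,t)\in\Sigma\times(0,\infty)\mid \phi_s(x)\in U\text{ for }0<s\leq t\}
\]
onto $U$. As $R$ points transversely into $U$ along $\Sigma$, the set $\Omega$ is
open and $\Phi$ is a diffeomorphism. As $\phi_t$ preserves $\alpha$ and
$\alpha(R)=1$,
\[
\Phi^*\alpha=dt+\alpha|_\Sigma .
\]

The fibers of the projection $\Omega\to\Sigma$ are nonempty intervals, so a
partition of unity provides a section. Thus $\Sigma$ is a retract of
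$\Omega\cong U\cong M\setminus\{p\}$, and is connected and simply connected. It is
an open subset of $S_\rho$ that omits $\phi_{-\rho}(p)$, so it is diffeomorphic to
$\R^2$.

In coordinates $(u,v)\in\R^2$ on $\Sigma$, write $\alpha|_\Sigma=P\,du+Q\,dv$ and
set
\[
F(u,v)=\int_0^vQ(u,s)\,ds,\qquad G=P-\partial_uF .
\]
Then $\Phi^*\alpha=d(t+F)+G\,du$, and the contact condition says that
$\partial_vG$ never vanishes. Hence $(u,v,t)\mapsto(u,\,G,\,t+F)$ is an injective
local diffeomorphism $\Omega\to\R^3$. It pulls $dz+y\,dx$ back to $\Phi^*\alpha$.
\end{proof}

\section{Characteristic foliations of geodesic spheres}\label{S:foliations}

In this section we prove Theorem~\ref{thm:shell}. Curvature plays no role, and all
radii lie in $(0,\inj_p)$.

\subsection{The flow on one sphere}
We identify each $S_r$ with the unit sphere $S^2\subset T_pM$ by
$v\mapsto\exp_p(rv)$. We call $x_+=R_p$ the north pole and $x_-=-R_p$ the south
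pole. Let $\nu=\nabla\rr$ and $\omega=\iota_\nu(\alpha\wedge d\alpha)$, so that
\begin{equation}\label{eq:volume}
\alpha\wedge d\alpha=d\rr\wedge\omega .
\end{equation}
We orient the spheres by the area form $\omega$. The characteristic foliation of
$S_r$ is directed by the tangent vector field $X=X_r$ defined by
$\omega(X,Y)=\alpha(Y)$ for all $Y\in TS_r$. Its closed leaves are the closed orbits
of $X$, by which we always mean nonconstant periodic orbits.

\begin{lemma}\label{lem:poles}
The only zeros of $X_r$ are a hyperbolic source at $x_+$ and a hyperbolic sink at
$x_-$.
\end{lemma}

\begin{proof}
The field $X$ vanishes exactly where $R=\pm\nu$. At such a point the radial
geodesic is tangent to a Reeb orbit, so it follows that orbit all the way back to
$p$. Hence the zeros are the two poles.

Suppose that the linearization of $X$ at $x_+$ kills a vector $w$. Up to an
automorphism of $TS_r$, the field $X$ is $R-\g{R,\nu}\nu$, and $\g{R,\nu}$ attains
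its maximum $1$ at $x_+$. So $\nabla_wR=\nabla_w\nu$. Since also $R=\nu$ at $x_+$,
the two maps from $S_r$ to $M$ given by
\[
y\mapsto\exp_y(-rR_y)=\phi_{-r}(y)\qquad\text{and}\qquad
y\mapsto\exp_y(-r\nu_y)=p
\]
have the same derivative along $w$. The first is an immersion and the second is
constant, so $w=0$. The same argument with $-R$ applies at $x_-$.

Both zeros are thus nondegenerate. Their indices add up to $\chi(S^2)=2$, so both
linearizations have positive determinant. On $S_r$ we have
$(\operatorname{div}_\omega X)\,\omega=d\alpha$, while $\omega=\pm d\alpha$ at
$x_\pm$. So the linearization at $x_\pm$ has trace $\pm1$, and the lemma follows.
\end{proof}

Let $O_r\subset S^2$ be the open set of points whose backward $X_r$--orbit tends to
$x_+$. A quadratic Lyapunov function for $X_r$ on a small disk about $x_+$ also
serves for nearby radii. Therefore
\begin{equation}\label{eq:basin}
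\text{a compact subset of $O_r$ lies in $O_{r+s}$ for all small $|s|$.}
\end{equation}
The same holds for the basin of the sink.

Each of the two disks bounded by a closed orbit contains a zero, so closed orbits
separate the poles. The \emph{northern disk} of a simple closed curve separating
the poles is the component of its complement containing $x_+$.

\begin{lemma}\label{lem:PB}
If $X_r$ has no closed orbit, then every nonconstant orbit runs from $x_+$ to $x_-$.
Otherwise $O_r$ is the northern disk of a closed orbit $\gamma_r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poles} and the Poincar\'e--Bendixson theorem, a nonconstant orbit
has $x_+$ or a closed orbit as its backward limit set, and $x_-$ or a closed orbit
as its forward limit set. This gives the first claim.

If there is a closed orbit, then an orbit leaving $x_+$ cannot reach $x_-$, so it
spirals onto a closed orbit $\gamma$. The northern disk $\Delta$ of $\gamma$ contains
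no closed orbit, since one would block this spiral. The return map of $\gamma$ is
monotone, so $\gamma$ attracts all nearby orbits on the side of the spiral, and is
not the backward limit set of any point of $\Delta$. Hence $O_r=\Delta$.
\end{proof}

\subsection{Varying the radius}
We sort the radii into three types. Call $r$ \emph{free} if $X_r$ has no closed
orbit. Otherwise call $r$ \emph{eastward} if $X_r$ orients $\gamma_r$ as the
boundary of $O_r$, and \emph{westward} if it gives the opposite orientation.

\begin{lemma}\label{lem:open}
For every $r$ there is an $\varepsilon>0$ such that the type is constant
\begin{enumerate}
\item on $(r-\varepsilon,r+\varepsilon)$ if $r$ is free,
\item on $[r,r+\varepsilon)$ if $r$ is westward,
\item on $(r-\varepsilon,r]$ if $r$ is eastward.
\end{enumerate}
\end{lemma}

\begin{proof}
A radius is free exactly when the basins of the two poles meet, so (1) follows
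from~\eqref{eq:basin}.

Suppose $r$ is not free. Near $\gamma_r$ the planes $\xi$ are transverse to the
spheres, so there is a vector field $Z$ tangent to $\xi$ with $d\rr(Z)=1$.
Evaluating \eqref{eq:volume} on $(Z,X,Y)$, with $Y$ tangent to $S_r$, gives
$\alpha(Y)\,d\alpha(Z,X)=\omega(X,Y)=\alpha(Y)$. Thus $d\alpha(Z,X)=1$. Let
$c_s\subset S_{r+s}$ be the image of $\gamma_r$ under the time $s$ flow of $Z$. Then
$\alpha(\dot c_0)=0$ and
\[
\frac{d}{ds}\Big|_{s=0}\alpha(\dot c_s)=(\mathcal L_Z\alpha)(X)=d\alpha(Z,X)=1 .
\]
So for small $s\neq0$, the function $\omega(X_{r+s},\dot c_s)=\alpha(\dot c_s)$ has
the sign of $s$ all along $c_s$.

Take $s>0$ in the westward case and $s<0$ in the eastward case. In both cases this
sign says that $X_{r+s}$ points into the northern disk $\Delta_s$ of $c_s$ along its
boundary. Hence $O_{r+s}\subset\Delta_s$, and $r+s$ is not free.

It remains to compare directions. Choose a thin open annulus $A$ around $\gamma_r$
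in $S^2\setminus\{x_\pm\}$, with an angular coordinate $\varphi:A\to\R/\mathbb Z$
such that $d\varphi(X_{r+s})>0$ on $A$ for all small $|s|$. For small $s$ of the
chosen sign we have $\overline{\Delta_s}\subset O_r\cup A$, and the compact set
$O_r\setminus A$ lies in $O_{r+s}$ by~\eqref{eq:basin}. So
$\gamma_{r+s}=\partial O_{r+s}$ lies in $A$. Since $\varphi$ increases along both
$\gamma_r$ and $\gamma_{r+s}$, they go around $x_+$ in the same direction.
\end{proof}

\begin{proposition}\label{prop:free}
If $a<b$ are free, then every radius in $[a,b]$ is free.
\end{proposition}

\begin{proof}
Suppose $r\in(a,b)$ is westward, and let $e$ be the infimum of the radii in $[r,b]$
that are not westward. By part (2) of Lemma~\ref{lem:open}, $e>r$ and $e$ is not
westward. By parts (1) and (3), the radii just below $e$ are then not westward
either, contradicting the choice of $e$. An eastward radius is excluded in the same
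way, moving down toward $a$.
\end{proof}

\subsection{A transverse contact vector field}
The next lemma is a special case of Giroux's convexity criterion \cite{Giroux91}. We
include its short proof.

\begin{lemma}\label{lem:h}
If $r$ is free and $\beta=\alpha|_{S_r}$, then there is a function $h$ on $S_r$ such
that $h\,d\beta+\beta\wedge dh$ is a positive area form.
\end{lemma}

\begin{proof}
A small circle around $x_+$ transverse to $X$ meets every nonconstant orbit exactly
once. This gives coordinates $(t,\theta)\in\R\times S^1$ away from the poles in which
\[
X=\partial_t,\qquad \omega=m\,dt\wedge d\theta,\qquad \beta=m\,d\theta,\qquad m>0 .
\]
The divergence $\partial_tm/m$ tends to $\pm1$ at $x_\pm$. So for large $T$, the
positive function $1/m$ on $\{t\leq-T\}$ and the negative function $-1/m$ on
$\{t\geq T\}$ both have negative $t$--derivative. Extend them to a smooth function
$k$ on $\R\times S^1$ with $\partial_tk<0$, and set $h=mk$. Near $x_\pm$ we have
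$h=\pm1$, so $h$ extends smoothly, and the form in question equals
$\pm d\beta=\omega$ at $x_\pm$. Elsewhere it equals
\[
(h\,\partial_tm-m\,\partial_th)\,dt\wedge d\theta=-m\,(\partial_tk)\,\omega>0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
A function $H$ on $M$ determines a contact vector field $V$ by $\alpha(V)=H$ and
$\iota_Vd\alpha=dH(R)\,\alpha-dH$. Contracting \eqref{eq:volume} with $V$ and
restricting to $S_r$ gives
\[
d\rr(V)\,\omega|_{S_r}=(H\,d\alpha+\alpha\wedge dH)|_{S_r}.
\]
By Proposition~\ref{prop:free} and Lemma~\ref{lem:h}, for each $r\in[a,b]$ some $H$
makes the right side positive on $S_r$, and hence on all nearby spheres. The right
side is linear in $H$ over functions of $\rr$. So we may combine finitely many such
$H$, using compactly supported functions of $\rr$ that form a partition of unity on
$[a,b]$.
\end{proof}

\section{The contact sphere theorem}\label{S:CST}

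We now put the two halves together, and then note what else the argument gives.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to the universal cover, which is closed by the Bonnet--Myers theorem, and
rescale so that the minimum of $\sec(g)$ is $1$. The maximum is then less than $4$.
By Theorem~\ref{thm:K}, $M$ is diffeomorphic to $S^3$ and its injectivity radius
exceeds $\pi/2$. By Theorem~\ref{thm:E} it suffices to show that $\xi$ is tight.

Suppose that $D$ is an overtwisted disk. Choose a point $p\notin D$ and radii
\[
0<a<\pi/2<\rho<b<\inj_p,
\]
with $a$ so small that $\{\rr\leq a\}$ misses $D$ and lies in a Darboux chart. By
Theorem~\ref{thm:outside}, the set $U=\{\rr>\rho\}$ is also a Darboux chart, and it
contains $S_b$. So by Theorem~\ref{thm:B} neither $S_a$ nor $S_b$ has a closed leaf.

Let $V$ be the contact vector field given by Theorem~\ref{thm:shell}. On the compact
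shell $\{a\leq\rr\leq b\}$, the function $d\rr(V)$ has a positive lower bound. Hence
the flow of $V$ carries $\{\rr\geq a\}$ into $\{\rr\geq b\}\subset U$ in finite time.
The image of $D$ is an overtwisted disk in $U$, contradicting Theorem~\ref{thm:B}.
\end{proof}

\subsection{Consequences and limits}
Aazami \cite{Aazami} and Harris and Paternain \cite[Proposition~1]{HP} showed that
if $R$ is a geodesic unit vector field on a closed orientable 3--manifold and
$\mathrm{Ric}(R)>0$, then $R^\perp$ is a contact structure. Applying this on the
universal cover, we can drop the contact hypothesis from Theorem~\ref{thm:main}.

\begin{corollary}
On a closed 3--manifold with $1/4<\sec(g)\leq1$, the plane field orthogonal to any
geodesic unit vector field is a universally tight contact structure.\qed
\end{corollary}

For the round sphere this is Gluck's theorem on great circle fibrations
\cite{Gluck}. It is not enough to ask only that some Reeb field be orthogonal to
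$\xi$, which is the weak compatibility of \cite{EKM}. Peralta-Salas and Slobodeanu
\cite{PS} found overtwisted examples of that kind on the round sphere.

Finally, Section~\ref{S:foliations} also recovers \cite[Theorem~1.2]{EKM}, which
locates overtwisted disks on geodesic spheres. Indeed, if $r<\inj_p$ is free then so
is some $b>r$, and so is any small $a$. The backward flow of $V$ then moves
$\{\rr\leq b\}$ into a Darboux chart, so this ball is tight. Thus $S_r$ has a closed
leaf whenever all the larger balls about $p$ are overtwisted.

\end{document}
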